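\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of local existence]{A short proof of local existence
for a fourth order dispersive curve flow on locally hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Onodera's local existence theorem for a fourth order
dispersive flow of closed curves on a compact locally hermitian symmetric
space. The symmetries of the curvature tensor alone show that every term which
loses derivatives in the energy estimate is, up to harmless errors, a
combination of two fixed integrals. Two correction terms remove any such
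combination, so the coefficients of the differentiated equation never have to
be computed. The argument also requires one derivative less of the initial
curve.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Let $(N,J,h)$ be a compact K\"ahler manifold with Levi-Civita connection
$\nabla$ and curvature tensor $R$, and put $\TT=\RR/2\pi\mathbb{Z}$.
For real constants $a\ne0$, $b$, $c$, $\lambda$, we look for a map $u=u(t,x)$,
$x\in\TT$, with values in $N$ such that
\begin{align}
u_t&=a\,J\nabla_x^3u_x+\lambda\,J\nabla_xu_x
+b\,R(\nabla_xu_x,u_x)Ju_x+c\,R(Ju_x,u_x)\nabla_xu_x,
\label{eq:pde}\\
u(0,x)&=u_0(x).
\label{eq:data}
\end{align}
Here $\nabla_x$, and later $\nabla_t$, are covariant derivatives along $u$.
We abbreviate the right hand side of \eqref{eq:pde} to $F(u)$.

On the two-sphere, \eqref{eq:pde} contains the continuum model of a Heisenberg
spin chain due to Lakshmanan, Porsezian and Daniel \cite{LPD}. If $\nabla R=0$
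and $c=3(a-b)/2$, it is the one-dimensional generalized bi-Schr\"odinger flow
of Ding and Wang \cite{DW}, as shown in \cite{O19}.

The usual energy estimate for \eqref{eq:pde} loses derivatives. For a closely
related flow of curves parametrized by $\RR$, Chihara and Onodera \cite{CO}
recovered them by local smoothing, which is not available on $\TT$. For closed
curves, Onodera treated surfaces of constant curvature in \cite{O17}, guided by
the linear theory of Chihara \cite{Chihara}. He then proved local existence
whenever $\nabla R=0$ in \cite{O19}, and uniqueness for $u_{0x}\in H^5$ in
\cite{O22}. His recent papers \cite{O24,O26} establish well-posedness for
related $\mathbb{C}^n$-valued systems. These works on $\TT$ determine the
first and second order terms of the differentiated equation and remove the bad
ones by a gauge transformation.

Our purpose is to prove the existence theorem without that computation.

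\begin{theorem}
\label{theorem:main}
Let $(N,J,h)$ be a compact K\"ahler manifold with $\nabla R=0$, let
$k\geqslant3$ be an integer, and let $u_0\in C(\TT;N)$ satisfy
$u_{0x}\in H^k(\TT;TN)$. Then \eqref{eq:pde}--\eqref{eq:data} has a solution
$u\in C([-T,T]\times\TT;N)$ with
\[
u_x\in L^\infty(-T,T;H^k(\TT;TN))\cap C([-T,T];H^{k-1}(\TT;TN)),
\]
where $T>0$ depends only on $N,a,b,c,\lambda$ and an upper bound for
$\|u_{0x}\|_{H^3}$.
\end{theorem}

\noindent\underline{Notation.}
For a curve $u$ we write $v_j=\nabla_x^ju_x$, so that $v_0=u_x$. The $L^2$ and
$L^\infty$ norms on $\TT$ are $\|\cdot\|$ and $\|\cdot\|_\infty$, and
$u_x\in H^m(\TT;TN)$ means that
$\|u_x\|_{H^m}^2=\sum_{j=0}^m\|v_j\|^2$ is finite. Continuity in time is
understood through an isometric embedding of $N$ in $\RR^d$. The equation
holds almost everywhere if $k=3$, and classically if $k\geqslant4$.
\medskip

Theorem~\ref{theorem:main} contains the main theorem of \cite{O19}, which is
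the case $k\geqslant4$ with $T$ depending on $\|u_{0x}\|_{H^4}$.

The idea is to count the possible obstructions. Apart from harmless terms, the
time derivative of $\|v_k\|^2$ is a linear combination of integrals
\[
[p,q;r,s]=\int_\TT h(R(v_p,v_q)Jv_r,v_s)\,dx,
\qquad p+q+r+s=2k+2.
\]
We show that each of them reduces to a combination of
\begin{equation}
A=[k+1,0;k+1,0],\qquad B=[k+1,k;1,0].
\label{eq:AB}
\end{equation}
Up to harmless terms again, the lower order quantities
\begin{equation}
P=\int_\TT h(R(v_{k-1},v_0)v_{k-1},v_0)\,dx,\qquad
Q=\int_\TT h(R(Jv_{k-1},v_{k-1})Jv_0,v_0)\,dx
\label{eq:PQ}
\end{equation}
have time derivatives $2a(A-2B)$ and $-8aB$. Since $a\ne0$, these span all
combinations of $A$ and $B$. Hence $\|v_k\|^2+\alpha P+\beta Q$ loses no
derivatives for some constants $\alpha,\beta$, whose values are irrelevant.
Moreover, one semilinear regularization and one passage to the limit suffice,
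whereas \cite{O19} uses two successive regularizations and a separate
approximation of the data.

Several ingredients are borrowed. Correcting an energy by lower order terms is
the method of Kwon \cite{Kwon}, which Segata \cite{Segata} applied to a scalar
fourth order equation on $\TT$; see also \cite{HOV} for computations modulo
harmless terms. Our energy agrees to leading order with the squared norm of
the gauge transformed function in \cite{O19}. Sixth order regularization
appears in \cite{CO}, and the use of the nearest point projection to solve a
regularized problem follows \cite{O08}. What we add is the reduction in
Lemma~\ref{lemma:two}, which takes the place of the explicit differentiated
equation and of the commutator computations.

Section~\ref{section:integrals} carries out this reduction for an arbitrary
closed curve. Section~\ref{section:existence} applies it to the flow and
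proves Theorem~\ref{theorem:main}.

\section{The Curvature Integrals and Their Reduction}
\label{section:integrals}

In this section $u:\TT\to N$ is any smooth curve, $\nabla R=0$, and
$k\geqslant3$ is fixed.

\subsection{Negligible integrals}
We use the elementary inequalities
\begin{align}
\|v_j\|_\infty^2&\leqslant C\|v_j\|\,(\|v_j\|+\|v_{j+1}\|),
\label{eq:sobolev}\\
\|v_j\|&\leqslant\|v_p\|^{\frac{q-j}{q-p}}\|v_q\|^{\frac{j-p}{q-p}}
\qquad(p\leqslant j\leqslant q,\ p<q).
\label{eq:interpolation}
\end{align}
The first follows by integrating $\p_xh(v_j,v_j)$. The second follows by
iterating $\|v_j\|^2\leqslant\|v_{j-1}\|\|v_{j+1}\|$, which is an integration
by parts. In particular, $\|v_j\|^2\leqslant\|v_0\|^2+\|v_q\|^2$ for
$j\leqslant q$.

A \emph{monomial} is an expression $S(v_{j_1},\dots,v_{j_n})$, where
$n\geqslant2$ and $S$ is a parallel tensor field on $N$ with scalar or vector
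values. We call $j_1,\dots,j_n$ its \emph{indices} and their sum its
\emph{order}, and we use the same words for its integral over $\TT$. Every
tensor built from $h$, $J$ and $R$ is parallel. When a monomial is
differentiated, or integrated by parts, the derivatives fall only on the
factors $v_j$.

\begin{lemma}
\label{lemma:product}
Let $m\geqslant3$, and let $I$ be the integral of a scalar monomial of order at
most $2m+2$ in which any two indices have sum at most $2m$. If
$\|v_0\|_{H^3}\leqslant M$, then
\[
|I|\leqslant C(1+\|v_m\|^2),\qquad C=C(S,m,M).
\]
In particular, this holds whenever the order is at most $2m$.
\end{lemma}

\begin{proof}
Arrange the indices so that $j_1\geqslant\dots\geqslant j_n$. If $j_1>m$, move
$j_1-m$ derivatives off the first factor by integration by parts. In the
resulting terms the other indices are at most $j_2+j_1-m\leqslant m$. We may
therefore assume $m\geqslant j_1\geqslant\dots\geqslant j_n$, and we have
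\[
|I|\leqslant C\|v_{j_1}\|\,\|v_{j_2}\|\prod_{p\geqslant3}\|v_{j_p}\|_\infty.
\]
If $n=2$ or $j_3\leqslant2$, the supremum norms are at most $CM$ and we are
done. Otherwise $9\leqslant3j_3\leqslant2m+2$, so $m>3$ and $j_3<m$. By
\eqref{eq:sobolev} and \eqref{eq:interpolation},
\[
\|v_j\|\leqslant C(1+\|v_m\|)^{\frac{(j-3)_+}{m-3}}\quad(j\leqslant m),
\qquad
\|v_j\|_\infty\leqslant C(1+\|v_m\|)^{\frac{(j-2)_+}{m-3}}\quad(j<m).
\]
The numerators add up to at most
\[
(j_1-3)+(j_2-3)+(j_3-2)+\sum_{p\geqslant4}j_p\leqslant2(m-3).
\qedhere
\]
\end{proof}

We call a functional of $u$ \emph{negligible} if, for every $M$, its absolute
value is at most $C(M)(1+\|v_k\|^2)$ on the curves with
$\|v_0\|_{H^3}\leqslant M$. The sign $\equiv$ denotes equality up to a
negligible functional.

\subsection{Reduction to two integrals}
Recall that $h(R(\xi_1,\xi_2)\xi_3,\xi_4)$ is skew in $(\xi_1,\xi_2)$ and in
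$(\xi_3,\xi_4)$, and is unchanged when the two pairs are exchanged. The
K\"ahler condition gives
\begin{equation}
R(\xi_1,\xi_2)J=JR(\xi_1,\xi_2),\qquad R(J\xi_1,J\xi_2)=R(\xi_1,\xi_2).
\label{eq:kaehler}
\end{equation}
The \emph{brackets} $[p,q;r,s]=\int_\TT h(R(v_p,v_q)Jv_r,v_s)\,dx$ therefore
have the following properties.
\begin{enumerate}
\item[(i)] $[p,q;r,s]=-[q,p;r,s]=[p,q;s,r]$. The second equality holds because
a product of two commuting skew endomorphisms is symmetric.
\item[(ii)] $[p,q;r,s]=[p,r;q,s]-[q,r;p,s]$. This is the first Bianchi
identity, after $J$ has been moved in front of $R$.
\item[(iii)] If $J$ is applied to exactly one of the four arguments of
$h(R(v_p,v_q)v_r,v_s)$, the integral is plus or minus a bracket of the same
order. Indeed, the symmetries of $R$ bring any argument to the third place.
\end{enumerate}

\begin{lemma}
\label{lemma:two}
Let $A$ and $B$ be given by \eqref{eq:AB}. For every bracket of order $2k+2$
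there are constants $\mu,\nu$, depending only on its indices, such that the
bracket is $\equiv\mu A+\nu B$. In particular,
\begin{equation}
[k-1,0;k+3,0]\equiv A-2B,\qquad [k+3,k-1;0,0]\equiv4B.
\label{eq:special}
\end{equation}
\end{lemma}

\begin{proof}
If an index exceeds $k+1$, integrate by parts until it equals $k+1$; the other
three then have sum $k+1$. So we may assume that all indices are at most $k+1$.
By Lemma~\ref{lemma:product}, the bracket is negligible unless two indices have
sum at least $2k+1$. This leaves the permutations of
\[
(k+1,k+1,0,0)\qquad\text{and}\qquad(k+1,k,1,0).
\]
By (i), a bracket of the first kind is $0$ or $\pm A$.

In a bracket of the second kind, move one derivative off $v_{k+1}$. The terms
with indices $(k,k,2,0)$ and $(k,k,1,1)$ are negligible. Thus, modulo
negligible terms, \emph{interchanging the indices $k+1$ and $k$ changes the
sign of the bracket}. If both of these indices follow the semicolon, the
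bracket is therefore negligible by (i). If both precede it, the bracket is
$\pm B$. In the remaining case let $\{r,s\}=\{0,1\}$. By (i) and (ii),
$B=[k+1,r;k,s]-[k,r;k+1,s]$, and so
\begin{equation}
[k+1,r;k,s]\equiv-[k,r;k+1,s]\equiv B/2.
\label{eq:half}
\end{equation}
This proves the first assertion.

For \eqref{eq:special}, move two derivatives off $v_{k+3}$. The terms with
indices $(k+1,k-1,2,0)$ and $(k+1,k-1,1,1)$ are negligible by
Lemma~\ref{lemma:product}, since $k+3\leqslant2k$. By (i) and \eqref{eq:half},
what remains is
\begin{align*}
[k-1,0;k+3,0]&\equiv A+2[k,1;k+1,0]+2[k,0;k+1,1]\equiv A-2B,\\
[k+3,k-1;0,0]&\equiv[k+1,k+1;0,0]+4[k+1,k;1,0]=4B.
\qedhere
\end{align*}
\end{proof}

\section{Local Existence}
\label{section:existence}

By Nash's theorem we regard $N$ as a Riemannian submanifold of some $\RR^d$.
Let $\pi$ be the nearest point projection of a tubular neighborhood onto $N$.
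The Gauss formula $\nabla_x\xi=\p_x\xi-\mathrm{II}(u_x,\xi)$ gives
\begin{equation}
v_j=\p_x^{j+1}u+f_j(u,\p_xu,\dots,\p_x^ju),
\label{eq:extrinsic}
\end{equation}
where $f_j$ is a polynomial in $\p_xu,\dots,\p_x^ju$ with coefficients smooth in
$u$, and each of its terms contains $j+1$ derivatives in total. We have
$\|f_1\|\leqslant C\|v_0\|_\infty^2$. For $j\geqslant2$, no term of $f_j$
contains $\p_x^ju$ twice, so $\|f_j\|$ is controlled by
$\|u\|_{H^j(\TT;\RR^d)}$. By induction on $m\geqslant1$, it follows that
$u_x\in H^m(\TT;TN)$ if and only if $u\in H^{m+1}(\TT;\RR^d)$, and that each of
the two norms is bounded in terms of the other. Also, $v_0,\dots,v_m\in L^2$
depend continuously on $u\in H^{m+1}(\TT;\RR^d)$.

For $0<\ep\leqslant1$ we consider the regularized equation
\begin{equation}
u_t=\ep\,\nabla_x^5u_x+F(u).
\label{eq:eppde}
\end{equation}

\begin{lemma}
\label{lemma:parabolic}
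For every $\phi\in C^\infty(\TT;N)$, equation \eqref{eq:eppde} has a solution
$u\in C^\infty([0,T_\ep)\times\TT;N)$ with $u(0)=\phi$ and
$0<T_\ep\leqslant\infty$, such that $\|u_x(t)\|_{H^5}$ is unbounded on
$[0,T_\ep)$ if $T_\ep<\infty$.
\end{lemma}

\begin{proof}
For $U$ with values near $N$, put $w=\pi(U)$ and $\rho=U-w$, and consider
\begin{equation}
U_t=\ep\,\p_x^6\rho+\ep\,\nabla_x^5w_x+F(w),\qquad U(0)=\phi.
\label{eq:ambient}
\end{equation}
By \eqref{eq:extrinsic}, the terms $\p_x^6w$ cancel, and the equation reads
$U_t=\ep\,\p_x^6U+G(U,\dots,\p_x^5U)$ with $G$ smooth. Multiplying $G$ by a
cutoff function of $U$ which equals one near $N$, we may suppose that $G$ is
defined everywhere.

For real $s\geqslant6$, the map $U\mapsto G(U,\dots,\p_x^5U)$ from $H^s$ to
$H^{s-5}$ is Lipschitz on bounded sets. By Fourier series,
$e^{\ep t\p_x^6}:H^{s}\to H^{s+r}$ has norm at most $C_{\ep,r}\,t^{-r/6}$ for
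every real $s$, $r\geqslant0$ and $0<t\leqslant1$. With $r=5$, Duhamel's
formula defines a contraction on a ball of $C([0,\tau];H^6)$, where $\tau$
depends only on $\ep$ and a bound for the $H^6$ norm of the data. This yields a
maximal solution $U\in C([0,T_\ep);H^6)$, which is unbounded in $H^6$ if
$T_\ep<\infty$. With $r=11/2$, the same formula improves continuity in $H^s$ to
continuity in $H^{s+1/2}$. Hence $U$ is smooth in $x$ and, by the equation, in
$t$.

As long as $U$ stays near $N$, it satisfies \eqref{eq:ambient}. The vector
$\rho$ is normal to $N$ at $w$, whereas $w_t$, $\nabla_x^5w_x$ and $F(w)$ are
tangent. Therefore
\[
\frac12\frac{d}{dt}\|\rho\|^2=\int_\TT\rho\cdot U_t\,dx
=-\ep\|\p_x^3\rho\|^2\leqslant0.
\]
Since $\rho(0)=0$, a continuity argument shows that $U$ never leaves $N$. Thus
$u=U$ solves \eqref{eq:eppde}.
\end{proof}

The next lemma is the estimate without loss of derivatives. Its constants do
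not depend on $\ep$.

\begin{lemma}
\label{lemma:energy}
For every $k\geqslant3$ there is a functional $E_k$ on smooth closed curves,
independent of $\ep$, with
\begin{equation}
1+\tfrac12(\|v_0\|^2+\|v_k\|^2)\leqslant E_k
\leqslant C(1+\|v_0\|_{H^k})^{4k+2},
\label{eq:coercive}
\end{equation}
such that every smooth solution of \eqref{eq:eppde} satisfies
\begin{equation}
\frac{d}{dt}E_k+\ep\|v_{k+3}\|^2\leqslant C_k(M)\,E_k
\label{eq:energy}
\end{equation}
at each time at which $\|v_0\|_{H^3}\leqslant M$.
\end{lemma}

\begin{proof}
We have $\nabla_tv_0=\nabla_xu_t$ and
$\nabla_tv_{j+1}=\nabla_x\nabla_tv_j+R(u_t,v_0)v_j$. Substituting
\eqref{eq:eppde}, we obtain by induction on $j$
\begin{equation}
\nabla_tv_j=\ep\,v_{j+6}+a\,Jv_{j+4}+\lambda\,Jv_{j+2}+X_j+Y_j+\ep Z_j.
\label{eq:shape}
\end{equation}
Here $X_j$, $Y_j$, $Z_j$ are linear combinations, with constant coefficients
independent of $\ep$, of monomials of order $j+2$, $j$, $j+4$ respectively.
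Each monomial in $X_j$ has the form $R(v_p,v_q)v_r$ with $J$ applied to exactly
one of the three arguments. Nothing more about these terms will be needed.

In \eqref{eq:dv}--\eqref{eq:dQ} below, the dots stand for a negligible
functional plus $\ep$ times a linear combination of integrals of monomials of
order at most $2k+4$.

Pair \eqref{eq:shape} for $j=k$ with $2v_k$ and integrate. The terms
$Jv_{k+4}$ and $Jv_{k+2}$ contribute zero, since $J$ is parallel and skew. The
contribution of $Y_k$ has order $2k$ and is negligible. By (iii), that of $X_k$
is a linear combination of brackets of order $2k+2$. Lemma~\ref{lemma:two} thus
provides constants $\mu,\nu$ such that
\begin{equation}
\frac{d}{dt}\|v_k\|^2=-2\ep\|v_{k+3}\|^2+\mu A+\nu B+\cdots.
\label{eq:dv}
\end{equation}

Next we differentiate the integrals $P$ and $Q$ in \eqref{eq:PQ}, which have
order $2k-2$. The terms of \eqref{eq:shape} with a factor $\ep$ raise the order
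by at most six. The terms $\lambda Jv_{j+2}$, $X_j$, $Y_j$ raise it by at most
two. So only $aJv_{j+4}$ has to be considered. When $\nabla_t$ falls on $v_0$,
this term produces the indices $(k-1,k-1,4,0)$, and the integral is negligible
by Lemma~\ref{lemma:product} because $k+3\leqslant2k$. When $\nabla_t$ falls on
$v_{k-1}$, the two occurrences of this factor contribute equally, by the pair
symmetry of $R$ for $P$ and by \eqref{eq:kaehler} for $Q$. With
\eqref{eq:special} we get
\begin{align}
\frac{d}{dt}P&=2a\,[k-1,0;k+3,0]+\cdots=2a(A-2B)+\cdots,
\label{eq:dP}\\
\frac{d}{dt}Q&=-2a\,[k+3,k-1;0,0]+\cdots=-8aB+\cdots.
\label{eq:dQ}
\end{align}

Choose $\alpha=-\mu/(2a)$ and $\beta=(2\mu+\nu)/(8a)$. Then $A$ and $B$ cancel
in the derivative of $\|v_k\|^2+\alpha P+\beta Q$. By
Lemma~\ref{lemma:product} with $m=k+2$, followed by \eqref{eq:interpolation}
and Young's inequality, the $\ep$-terms in the dots are bounded by
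\[
\ep\,C(M)(1+\|v_{k+2}\|^2)\leqslant\ep\|v_{k+3}\|^2+C'(M).
\]
Consequently
\begin{equation}
\frac{d}{dt}\bigl(\|v_k\|^2+\alpha P+\beta Q\bigr)+\ep\|v_{k+3}\|^2
\leqslant C(M)(1+\|v_k\|^2).
\label{eq:main}
\end{equation}

It remains to make the energy positive. By \eqref{eq:sobolev},
\eqref{eq:interpolation} and Young's inequality,
\begin{align*}
|\alpha P+\beta Q|
&\leqslant C\|v_0\|_\infty^2\|v_{k-1}\|^2
\leqslant C\|v_0\|^{2+\frac1k}(\|v_0\|+\|v_k\|)^{2-\frac1k}\\
&\leqslant\tfrac12(\|v_0\|^2+\|v_k\|^2)+K\|v_0\|^{4k+2},
\end{align*}
with $K>0$ independent of the curve and of $M$. Hence
\[
E_k=\|v_k\|^2+\alpha P+\beta Q+(K+1)(1+\|v_0\|^2)^{2k+1}
\]
satisfies \eqref{eq:coercive}. Finally,
\[
\frac{d}{dt}\|v_0\|^2=-2\int_\TT h(u_t,v_1)\,dx
=-2\ep\|v_3\|^2-2\int_\TT h(F(u),v_1)\,dx\leqslant C(M),
\]
and together with \eqref{eq:main} and \eqref{eq:coercive} this gives
\eqref{eq:energy}.
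\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Reversing time only changes the signs of $a,b,c,\lambda$, so we treat
$t\geqslant0$. Mollifying $u_0$ in $\RR^d$ and applying $\pi$, we obtain, for
small $\ep$, curves $u_0^\ep\in C^\infty(\TT;N)$ which converge to $u_0$ in
$H^{k+1}(\TT;\RR^d)$ as $\ep\to0$. Let $u^\ep$ be the solution on $[0,T_\ep)$
given by Lemma~\ref{lemma:parabolic} with $\phi=u_0^\ep$, and put
$v_j^\ep=\nabla_x^ju_x^\ep$.

By \eqref{eq:coercive}, $E_3(u_0^\ep)\leqslant L$ for all small $\ep$, where $L$
is determined by an upper bound for $\|u_{0x}\|_{H^3}$. Set
\[
M=4\sqrt L,\qquad T=\frac{\log2}{C_3(M)}.
\]
As long as $E_3(u^\ep)\leqslant2L$, we have
$\|v_0^\ep\|_{H^3}^2\leqslant8E_3(u^\ep)\leqslant M^2$, and \eqref{eq:energy}
gives $E_3(u^\ep(t))\leqslant Le^{C_3(M)t}$. By continuity,
$\|v_0^\ep\|_{H^3}\leqslant M$ on $[0,\min\{T,T_\ep\})$. On this interval
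\eqref{eq:energy} therefore holds for every index. The index $5$ and Gronwall's
inequality show that $\|v_0^\ep\|_{H^5}$ stays bounded there for each fixed
$\ep$, whence $T_\ep>T$. For the given index $k$, the numbers $E_k(u_0^\ep)$ are
bounded, and we obtain
\begin{equation}
\sup_{0\leqslant t\leqslant T}\|v_0^\ep\|_{H^k}^2
+\ep\int_0^T\|v_{k+3}^\ep\|^2\,dt\leqslant C
\label{eq:uniform}
\end{equation}
with $C$ independent of $\ep$.

Since $\|v_5^\ep\|^2\leqslant\|v_0^\ep\|^2+\|v_{k+3}^\ep\|^2$, it follows from
\eqref{eq:uniform} that $\ep v_5^\ep\to0$ in $L^2((0,T)\times\TT)$. Moreover,
$u^\ep$ is bounded in $L^\infty(0,T;H^{k+1}(\TT;\RR^d))$ and, by
\eqref{eq:eppde}, $u_t^\ep$ is bounded in $L^2((0,T)\times\TT)$. By
interpolation, Rellich's theorem and the Arzel\`a--Ascoli theorem, there are a
sequence $\ep\to0$ and an $N$-valued map $u$ with $u(0)=u_0$ such that
\begin{align*}
u^\ep&\to u\quad\text{in } C([0,T];H^s(\TT;\RR^d))\text{ for every } s<k+1,\\
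u^\ep&\to u\quad\text{weakly star in } L^\infty(0,T;H^{k+1}(\TT;\RR^d)).
\end{align*}
By \eqref{eq:extrinsic}, $u_x$ has the regularity stated in the theorem.

As $k\geqslant3$, the $x$-derivatives of $u^\ep$ up to order three converge
uniformly. By \eqref{eq:extrinsic} again,
$F(u)=\Gamma(u)\,\p_x^4u+f(u,\dots,\p_x^3u)$ with a smooth matrix $\Gamma$ and a
smooth map $f$. Hence $F(u^\ep)\to F(u)$ weakly in $L^2((0,T)\times\TT)$.
Letting $\ep\to0$ in \eqref{eq:eppde}, we conclude that
\[
u(t)=u_0+\int_0^tF(u(\tau))\,d\tau\qquad\text{in } L^2(\TT;\RR^d).
\]
This identity also shows that the solutions for positive and negative times
join to a solution on $[-T,T]$, after $T$ is replaced by the smaller of the two
existence times. If $k\geqslant4$, then $u\in C([-T,T];C^4(\TT;\RR^d))$, so
$F(u)$ is continuous and the solution is classical.
\end{proof}

\end{document}
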